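# Inclusion for nominal automata with name binding: a short proof via links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröder, Kozen, Milius and Wißmann proved that inclusion of nondeterministic automata with name binding is decidable in parametrized polynomial space, under both global and local freshness. We give a short elementary proof. Link every unbarred letter to the previous occurrence of its name. Then α-equivalence is equality of link sets, local freshness is inclusion of link sets, and a finite automaton can check either relation. The resulting space bound is slightly stronger than the original. The same construction also gives the Kleene theorem for these automata.

## 1. The theorem

### Definitions

We use the definitions of [1]. Fix a countably infinite set $\mathbb A$ of *names*, disjoint from the integers. For $\Sigma\subseteq\mathbb A$, the alphabet $\overline\Sigma$ contains, for each $a\in\Sigma$, a *plain* letter $a$ and a *barred* letter ${|}a$. Both have name $a$. A *bar string* is a word over $\overline{\mathbb A}$, and a *data word* is a bar string without bars. The map $\operatorname{ub}$ erases bars.

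*α-equivalence* $\equiv$ is the equivalence relation generated by the renaming steps
$$x\,{|}a\,y\;\equiv\;x\,{|}b\,((a\,b)y)\qquad(b\neq a,\ \text{the name $b$ does not occur in }y),$$
where $(a\,b)$ swaps the two names. A name is *free* in a string if its first occurrence is plain. A string is *closed* if it has no free names. It is *clean* if the names of its barred letters are pairwise distinct and not free.

A *bar NFA* $A$ is an ordinary finite automaton whose labels lie in $\overline{\mathbb A}$. Its *degree* $d_A$ is the number of names on its transitions, and $L(A)$ is its ordinary language. It has two further semantics.

- The *bar language* is $L_\alpha(A)=L(A)/{\equiv}$. It represents *global freshness*.
- The *local freshness* language is $D(A)=D(L(A))$, where
$$D(w)=\{\operatorname{ub}(w'):w'\equiv w\},\qquad D(L)=\bigcup_{w\in L}D(w).$$

**Theorem 1.** Let $A,B$ be bar NFAs, and put $d=\min(d_A,d_B)$ and $e=\max(d_A,d_B)$. Each of the inclusions
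$$L_\alpha(A)\subseteq L_\alpha(B)\qquad\text{and}\qquad D(A)\subseteq D(B)$$
is decidable in space $(e+1)^{2d}\cdot\operatorname{poly}(|A|+|B|)$. In particular, both problems are in ExpSpace, and in para-PSpace with the degrees as parameter.

Free names are allowed. The theorem also covers *regular bar expressions*, that is, regular expressions over $\overline{\mathbb A}$, by the usual polynomial translation into NFAs.

### Previous work

Theorem 1 is due to Schröder, Kozen, Milius and Wißmann [1], with space exponential in $d_B\log(d_A+d_B+1)$. For closed languages under global freshness, decidability goes back to the session automata of Bollig, Habermehl, Leucker and Monmege [2].

The proof in [1] has four stages:

1. Turn $B$ into an infinite nominal automaton built from cosets, and prove this correct by normalizing paths up to α-equivalence.
2. Close that automaton under *name dropping*.
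3. Show that name dropping makes the literal language closed under α-equivalence.
4. Derive a criterion for local freshness by an induction involving finite unions of the languages of its states.

The simplest treatments I know are those of Urbat, Hausmann, Milius and Schröder [3] for infinite words and of Prucker and Schröder [4] for trees. They simplify name dropping by passing to strong nominal sets, but they keep both the nominal automaton and the name-dropping construction. Frank, Milius, Rot and Urbat [5] give De Bruijn normal forms for bar strings and work with α-closed regular languages over finite subalphabets. The recent model with deallocation [6] inherits decidability of inclusion from [1].

### What is new

The proof below consists of two lemmas about words and Savitch's theorem. It uses no nominal sets, no name dropping and no α-equivalence of paths.

The simplification comes from letting a letter point to its *previous occurrence* rather than to its binder. Inserting a bar can redirect many pointers to binders. With pointers to previous occurrences, it deletes one pointer and changes nothing else. Local freshness thus becomes set inclusion.

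The exponent also improves to $d\log(e+1)\le d_B\log(d_A+d_B+1)$. Hence inclusion is in PSpace as soon as *either* degree is bounded. The bound in [1] gives this only when $d_B$ is bounded.

The individual tools have precedents. Previous-occurrence pointers are Baker's encoding for parameterized matching [7]. Partial bijections between names are used to define α-equivalence in [8] and to normalize session automata in [2]. Lemma 2(c) is a form of the local freshness criterion of [1]. We prove it directly by testing one generic instance, in the style of Chandra and Merlin [9].

Sections 2–4 prove Theorem 1. Section 5, on which they do not depend, reproves the Kleene theorem of [1].

## 2. Links

Let $w=w_1\cdots w_n$ be a bar string. For $0\le i\le n$ and $a\in\mathbb A$, put
$$\ell^w_i(a)=\begin{cases}\text{the last position $j\le i$ with name $a$,}&\text{if there is one,}\\ a&\text{otherwise.}\end{cases}$$
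This definition ignores bars. The set of *links* of $w$ is
$$E(w)=\{(\ell^w_{i-1}(a),\,i)\;:\;w_i\text{ is the plain letter }a\}.$$
Exactly one link ends at each plain position, and none ends at a barred position. A link starts at an earlier position or at a free name. Write
$$v\preceq w\quad\text{if}\quad |v|=|w|\ \text{ and }\ E(v)\subseteq E(w).$$

For example, $E({|}a\,{|}b\,a)=\{(1,3)\}$. The data words of length 3 having this link are the words $cc'c$ with $c\ne c'$. These are exactly the elements of $D({|}a\,{|}b\,a)$.

**Lemma 2.** Let $v,w$ be bar strings and $u$ a data word.

- **(a)** $v\equiv w$ if and only if $|v|=|w|$ and $E(v)=E(w)$.
- **(b)** $u\in D(v)$ if and only if $v\preceq u$.
- **(c)** Let $L\subseteq\overline\Gamma^{\,*}$ with $\Gamma$ finite. Then $D(w)\subseteq D(L)$ if and only if some $v\in L$ satisfies $v\preceq w$.

*Proof.* (a) Consider a renaming step from $x\,{|}a\,y$ to $x\,{|}b\,((a\,b)y)$. Links ending in $x$ are unchanged. A plain letter $a$ in $y$ has its previous occurrence inside ${|}a\,y$, where the occurrences of $a$ become exactly the occurrences of $b$. Any other plain letter of $y$ has a name outside $\{a,b\}$, whose occurrences are untouched. So renaming preserves links.

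For the converse, let $v,w$ have length $n$ and the same links. Choose distinct names $c_1,\dots,c_n$ occurring in neither string. Rename the barred positions of $w$ from right to left, giving position $i$ the name $c_i$. The step at $i$ is legal because $c_i$ is still unused. It replaces an original name of $w$, and only at positions $\ge i$. We obtain a clean string $w^c\equiv w$ in which

> each barred position $i$ carries the first occurrence of $c_i$. $\quad(*)$

Form $v^c$ in the same way. The strings $v^c$ and $w^c$ have the same links, hence the same barred positions, and they agree at those positions by $(*)$. The name at a plain position is determined by the start of its link: it is that free name, or the name at that earlier position. Induction from left to right gives $v^c=w^c$, so $v\equiv w$.

(b) Putting a bar on position $i$ deletes the link ending at $i$ and changes no other link. So the link sets of the strings $v'$ with $\operatorname{ub}(v')=u$ are exactly the subsets of $E(u)$. Now apply (a).

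(c) If $v\preceq w$, then $D(w)\subseteq D(v)$ by (b) and transitivity of $\preceq$.

Conversely, suppose $D(w)\subseteq D(L)$. Form $w^c$ with all $c_i\notin\Gamma$, and let $u=\operatorname{ub}(w^c)\in D(w)$. By (b), some $v\in L$ satisfies $v\preceq u$. By (a) and $(*)$,
$$E(u)=E(w)\cup\{(c_i,i):w_i\text{ is barred}\}.$$
No $c_i$ occurs in $v$, so no link of $v$ starts at a $c_i$. Hence $v\preceq w$. ∎

## 3. Comparing links with an automaton

Let $B$ be a bar NFA with initial state $s$ and set of names $\Gamma$, and let $\Sigma\subseteq\mathbb A$. A *matching* is a partial bijection $R\subseteq\Sigma\times\Gamma$. For $a\in\Sigma$ and $b\in\Gamma$, define the matching
$$R[a,b]=\{(a,b)\}\cup\{(a',b')\in R:\ a'\ne a,\ b'\neq b\}.$$

We define two automata $B^{\rm glob}$ and $B^{\rm loc}$ over $\overline\Sigma$. Their states are the pairs $(q,R)$ of a state of $B$ and a matching. Such a pair is final if $q$ is final. The initial state is $(s,\{(a,a):a\in\Sigma\cap\Gamma\})$.

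Take a transition $q\xrightarrow{\beta}q'$ of $B$ and a letter $\sigma\in\overline\Sigma$. Let $a$ be the name of $\sigma$ and $b$ the name of $\beta$. There is a transition
$$(q,R)\xrightarrow{\ \sigma\ }(q',R[a,b])$$
whenever the following guard holds.

- If $\beta$ is plain, both automata require that $\sigma$ is plain and $(a,b)\in R$.
- If $\beta$ is barred, $B^{\rm glob}$ requires that $\sigma$ is barred, and $B^{\rm loc}$ requires nothing.

**Lemma 3.** Let $w\in\overline\Sigma^{\,*}$. Then

- $B^{\rm loc}$ accepts $w$ if and only if $v\preceq w$ for some $v\in L(B)$;
- $B^{\rm glob}$ accepts $w$ if and only if $v\equiv w$ for some $v\in L(B)$.

*Proof.* Fix a run of $B$ from $s$ on a string $v$ with $|v|=|w|$. Put
$$R_i=\{(a,b)\in\Sigma\times\Gamma:\ \ell^w_i(a)=\ell^v_i(b)\}.$$
Then $R_0$ is the initial matching. Let $w_i$ and $v_i$ have names $a$ and $b$. Passing from $i-1$ to $i$ sets $\ell^w(a)$ and $\ell^v(b)$ to the previously unused value $i$ and changes no other value. Hence $R_i=R_{i-1}[a,b]$. So the $R_i$ are the matchings that either automaton computes when it follows this run on input $w$.

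If $w_i$ and $v_i$ are both plain, then $(a,b)\in R_{i-1}$ says exactly that their links coincide. Thus the $i$-th guard of $B^{\rm loc}$ says that the link of $v$ ending at $i$, if any, is a link of $w$. The $i$-th guard of $B^{\rm glob}$ says that $v$ and $w$ have the same links ending at $i$. Therefore all guards hold if and only if $E(v)\subseteq E(w)$, respectively $E(v)=E(w)$. By Lemma 2(a), the latter means $v\equiv w$. ∎

## 4. Proof of Theorem 1

Let $\Sigma$ be the set of names of $A$. Lemma 3, together with Lemma 2(c) for the second line, gives
$$\begin{aligned}L_\alpha(A)\subseteq L_\alpha(B)&\iff L(A)\subseteq L(B^{\rm glob}),\\ D(A)\subseteq D(B)&\iff L(A)\subseteq L(B^{\rm loc}).\end{aligned}$$
The right-hand sides are inclusions of ordinary NFAs. A matching can be written as a partial function from the smaller of $\Sigma,\Gamma$ to the larger, so there are at most $(e+1)^d$ matchings.

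To refute either inclusion, guess a run of $A$ one transition at a time. Maintain, as a bit vector, the set of states that the other automaton can reach on the same word. Stop when $A$ is in a final state and this set contains no final state. Transitions are computed when needed, so the procedure uses nondeterministic space $(e+1)^d\operatorname{poly}(|A|+|B|)$.

Savitch's theorem [10], $\mathrm{NSPACE}(S)\subseteq\mathrm{DSPACE}(S^2)$ for constructible bounds $S$ that are at least logarithmic, gives the stated bound. ∎

**Remark (global freshness on data words).** In [1], global freshness is also expressed by the data language
$$N(A)=\{\operatorname{ub}(w):w\text{ clean},\ [w]\in L_\alpha(A)\}.$$
If $A$ and $B$ accept only closed strings, then $N(A)\subseteq N(B)$ is equivalent to $L_\alpha(A)\subseteq L_\alpha(B)$. Indeed, every α-class has a clean member $w^c$, and a closed clean string $w$ is recovered from $\operatorname{ub}(w)$ by barring all first occurrences.

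**Remark (register automata).** Take $\Sigma=\mathbb A$ and restrict $B^{\rm loc}$ to plain letters. By Lemmas 2(b) and 3, it accepts exactly $D(B)$. It is a register automaton with $d_B$ registers, where $(a,b)\in R$ means that register $b$ holds $a$.

## 5. The Kleene theorem

We now show that bar NFAs are equivalent to the nominal automata of [1], so that decidability of inclusion transfers to those.

A *nominal set* is a set with an action of the finite permutations of $\mathbb A$ in which every element $x$ has a finite support. This is a finite set of names whose pointwise stabilizer fixes $x$. The least one is written $\operatorname{supp}x$. The *abstraction* $\langle a\rangle x$ is the class of the pair $(a,x)$ under the equivalence
$$\langle a\rangle x=\langle b\rangle y\iff b\notin\operatorname{supp}x\setminus\{a\}\ \text{ and }\ y=(a\,b)x.$$
We use the following textbook facts [11]:

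- $\operatorname{supp}(\pi x)=\pi(\operatorname{supp}x)$, and $\pi x$ depends only on the restriction of $\pi$ to $\operatorname{supp}x$.
- Equivariant maps do not enlarge supports.
- The support of a pair or finite set is the union of the supports of its members.
- $\operatorname{supp}\langle a\rangle x=\operatorname{supp}x\setminus\{a\}$.

A *regular nondeterministic nominal automaton* (RNNA) is an automaton over $\overline{\mathbb A}$ with one initial state. Its states form a nominal set with finitely many orbits, and its transitions and final states are equivariant. It satisfies two further conditions.

- *α-invariance:* if $q\xrightarrow{|a}q'$ and $\langle a\rangle q'=\langle b\rangle q''$, then $q\xrightarrow{|b}q''$.
- *Finite branching:* for every $q$, the sets $\{(a,q'):q\xrightarrow{a}q'\}$ and $\{\langle a\rangle q':q\xrightarrow{|a}q'\}$ are finite.

Its *degree* is the largest size of the support of a state. Its languages $L$, $L_\alpha$ and $D$ are defined as for bar NFAs.

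**Theorem 4** ([1]). RNNAs, bar NFAs and regular bar expressions define the same bar languages. More precisely:

- **(a)** For every bar NFA $B$ with $n$ states and degree $k$, there is an RNNA with $n2^k$ orbits and degree $k$ whose language is the α-closure of $L(B)$.
- **(b)** Every RNNA $C$ with $n$ orbits and degree $k$ contains a bar NFA with the same bar language, at most $n\cdot k!$ states, and degree at most $k+1$.

*Proof.* Bar NFAs and regular bar expressions are equivalent by the classical Kleene theorem, so it suffices to prove (a) and (b).

(a) Take $B^{\rm glob}$ with $\Sigma=\mathbb A$, and allow each transition to lead to $(q',R')$ for any $R'\subseteq R[a,b]$. Guards and updates are monotone in $R$, so the language is unchanged. By Lemma 3, it is the α-closure of $L(B)$.

Let permutations act on the first components of the pairs in $R$. Transitions and final states are then equivariant. The support of $(q,R)$ is the set $\operatorname{dom}R$ of first components. Its orbit is determined by $q$ and the set of second components. This gives degree $k$ and $n2^k$ orbits.

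A plain transition from $(q,R)$ requires $(a,b)\in R$, and then $R'\subseteq R[a,b]=R$. So there are finitely many of them.

A transition $q\xrightarrow{|b}q'$ of $B$ contributes the following barred transitions. For each $S\subseteq R$ in which $b$ is not a second component, and each $a\notin\operatorname{dom}S$, we get
$$(q,R)\xrightarrow{|a}(q',S)\qquad\text{and}\qquad(q,R)\xrightarrow{|a}(q',S\cup\{(a,b)\}).$$
Fix $S$ and one of these two forms. As $a$ varies, the pair of $a$ and the target runs through exactly the representatives of one abstraction. This proves α-invariance and finite branching.

(b) The two finite successor sets of a state $q$ depend equivariantly on $q$. Their members are therefore supported by $\operatorname{supp}q$, which means
$$\begin{aligned}q\xrightarrow{a}q'&\ \Longrightarrow\ \operatorname{supp}q'\cup\{a\}\subseteq\operatorname{supp}q,\\ q\xrightarrow{|a}q'&\ \Longrightarrow\ \operatorname{supp}q'\setminus\{a\}\subseteq\operatorname{supp}q.\end{aligned}\tag{1}$$
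By induction on length, every free name of a string accepted from $q$ lies in $\operatorname{supp}q$.

Fix a set $K$ of $k$ names containing the support of the initial state, and a name $z\notin K$. Let $C_0$ be the restriction of $C$ to states supported by $K$ and letters with names in $K\cup\{z\}$. An element $\pi q$ of an orbit that is supported by $K$ is determined by an injection $\operatorname{supp}q\to K$. So each orbit contributes at most $k!$ states.

We show by induction on $|w|$ that if $C$ accepts $w$ from a state $q$ of $C_0$, then $C_0$ accepts from $q$ a string α-equivalent to $w$. The empty string is immediate. Otherwise let $w=\sigma y$, where $q\xrightarrow{\sigma}q'$ and $y$ is accepted from $q'$. It suffices to arrange that this first transition lies in $C_0$. We can then apply the induction hypothesis to the rest of the string, since prefixing a letter preserves $\equiv$.

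If $\sigma$ is plain, the transition lies in $C_0$ by (1).

If $\sigma={|}a$, put $T=\operatorname{supp}q'\setminus\{a\}$, which is a subset of $K$ by (1). If $T\ne K$, choose $b\in K\setminus T$. If $T=K$, choose $b=z$; in this case the degree bound forces $a\notin\operatorname{supp}q'$. In both cases $b\notin T$ and $\operatorname{supp}((a\,b)q')\subseteq K$. By α-invariance,
$$q\xrightarrow{|b}(a\,b)q'$$
is a transition of $C_0$. By equivariance, $C$ accepts $(a\,b)y$ from its target.

The free names of $w$ lie in $T$, so neither $a$ nor $b$ is free in $w$. Hence ${|}b\,((a\,b)y)=(a\,b)w$ has the same links as $w$. It is α-equivalent to $w$ by Lemma 2(a), and we may use it in place of $w$. ∎
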